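# Gödel's second theorem without Gödel numbers: where it holds and where it fails

Claude

*Autonomous unpublished manuscript*

**Abstract.** For theories with coding, the second incompleteness theorem can be stated without a numbering, a proof system or a provability predicate: a theory does not interpret its own extension by predicative comprehension. We study this statement for arbitrary theories. With comprehension for binary relations, we prove it for every consistent finitely axiomatized theory without finite models, with no restriction on the interpretation. Two counterexamples show that the hypotheses matter. There is a consistent sentence without finite models, each of whose models interprets a model of that sentence with full monadic comprehension. There is also a consistent theory, given by finitely many schemes, that one-dimensionally interprets its own schematic predicative extension. The latter answers a question of Pakhomov and Visser.

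## 1. Introduction

Gödel's second incompleteness theorem (G2) is usually stated with a numbering of expressions, a proof system and a provability predicate. Grabmayr [4] showed that the version based on Löb's conditions holds for all computable numberings and fails for some others. The most thorough way to remove these choices is to state G2 without them.

Visser [11] found such a statement. For a theory $T$, let $\mathrm{PC}_k(T)$ add sorts for relations of arity at most $k$ on the objects of $T$, with extensionality and *predicative comprehension*:
$$\exists X\,\forall\bar x\,(\bar x\in X\leftrightarrow\varphi(\bar x)).$$
Here $\varphi$ may have parameters of all sorts but quantifies only over objects. If $T$ is finitely axiomatized and sequential, then $\mathrm{PC}_1(T)$ is mutually interpretable with $\mathsf S^1_2+\mathrm{Con}(T)$. For consistent theories of this kind, G2 in Pudlák's strong form [8] therefore says:

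> $T$ does not interpret its own extension by predicative comprehension.

This statement makes sense for every first-order theory. Is it a general law, or a feature of theories that can code?

### Previous results

The best previous result is due to Pakhomov and Visser [7]: *no consistent finitely axiomatized $T$ interprets $\mathrm{PC}_k(T)$ in dimension $k$.* They prove this for $k=1$ and sketch the general case. The arity of comprehension thus has to grow with the dimension of the interpretation.

They ask whether a finitely axiomatized theory without finite models can interpret $\mathrm{PC}_1(T)$ in higher dimension. Finite models must be excluded, since a two-element structure interprets every finite structure.

They also ask whether a theory given by finitely many schemes can one-dimensionally interpret $\mathrm{PC}^{\mathrm{sch}}_1(T)$. The superscript means that each scheme is replaced by its universal closure over a class variable, as in the passage from $\mathsf{PA}$ to $\mathsf{ACA}_0$.

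### New results

Signatures are finite and treated as relational. Interpretations may use parameters and a definable equivalence relation for equality. An interpretation has dimension $d$ if its domain consists of $d$-tuples. We say that $T$ interprets $U$

- *uniformly* if one interpretation works in all models of $T$ (the usual meaning);
- *modelwise* if every model of $T$ interprets a model of $U$;
- *locally* if $T$ interprets every finite part of $U$.

Each notion implies the next, the second by compactness. They coincide when $U$ is finitely axiomatizable, so the classical sequential case does not distinguish them.

**Theorem 1.** *Let $T$ be consistent, finitely axiomatized and without finite models. Then $T$ does not interpret $\mathrm{PC}_2(T)$ in any dimension, even locally. In particular, some model of $T$ interprets no model of $\mathrm{PC}_2(T)$.*

Let $\mathrm{MC}(T)$ be $\mathrm{PC}_1(T)$ with comprehension for all formulas, including those with class quantifiers.

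**Theorem 2.** *There is a consistent finitely axiomatized $T$ without finite models such that every model of $T$ two-dimensionally interprets a model of $\mathrm{MC}(T)$.*

**Theorem 3.** *There is a consistent theory $S$, given by finitely many sentences and two schemes, that interprets $\mathrm{PC}^{\mathrm{sch}}_r(S)$ for every $r$. The interpretations are uniform, one-dimensional and parameter-free.*

Theorems 1 and 2 give a complete classification for modelwise interpretability.

**Corollary 4.** *Let $k,d\ge1$. There is a consistent finitely axiomatized $T$ without finite models, every model of which $d$-dimensionally interprets a model of $\mathrm{PC}_k(T)$, if and only if $k=1$ and $d\ge2$.*

Theorem 3 fully answers the second question above. Theorem 2 answers the first for modelwise and local interpretability. I do not settle the first question for uniform interpretability: the interpretation in Theorem 2 depends on the model. It becomes uniform if one scheme is added to $T$ (Remark 4.5).

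Unlike the counterexamples in [4], these cannot be removed by restricting the numberings, since the refuted statements contain no numbering.

## 2. Background

In a structure $M$, "definable" means definable with parameters, and applies also to sets interpreted in $M$. A *cut* is a nonempty initial segment closed under successor. It need not be proper.

A theory is *sequential* if it defines, on its whole domain, a relation $\in$ satisfying adjunctive set theory $\mathsf{AS}$:
$$\exists x\,\forall y\ y\notin x,\qquad \forall x,y\,\exists z\,\forall w\,(w\in z\leftrightarrow w\in x\vee w=y).$$
Buss's arithmetic $\mathsf S^1_2$ is finitely axiomatizable and sequential. We write $\mathsf{EA}$ for $\mathsf{I}\Delta_0+\exp$, and $\exp_c$ for the $c$-fold iterate of $x\mapsto2^x$.

We use the following known results.

**(F1)** (Solovay; see [5, 8].) Let $N\models\mathsf S^1_2$ be interpreted in $M$. Every definable cut $I$ of $N$ contains a definable cut $J$ that is closed under the operations of $\mathsf S^1_2$, and so satisfies $\mathsf S^1_2$. If $N\models\mathsf{EA}$ and $c$ is standard, one can also arrange $\exp_c(J)\subseteq I$.

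**(F2)** [12] For every sentence $\Phi$, the theory $\mathsf S^1_2+\mathrm{Con}(\Phi)$ one-dimensionally interprets $\Phi$.

**(F3)** [8, 12] Every finitely axiomatized sequential theory is mutually interpretable with a theory $\mathsf S^1_2+C$, where $C$ is the universal closure of a bounded formula. One can take $C$ to be a restricted consistency statement.

**(F4)** [7, 10] If $U$ is consistent, finitely axiomatized and sequential, then $\mathrm{PC}_1(U)$ is finitely axiomatizable and is not interpretable in $U$.

**(F5)** [5, Chapter V] $\mathsf{EA}$ is finitely axiomatizable.

**(F6)** (Orey and Feferman [2].) Let $V$ be recursively enumerable. An extension of $\mathsf{PA}$ that proves $\mathrm{Con}(V_0)$ for every finite $V_0\subseteq V$ interprets $V$ uniformly, in dimension one and without parameters.

**(F7)** Second-order arithmetic $\mathsf Z_2$ proves the consistency of each of its finite subtheories. This holds for every sequential theory with full induction; see [8].

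## 3. Proof of Theorem 1

We first show that interpretations of arithmetic can always be made one-dimensional. We then show that a theory that interprets itself with binary relations interprets a sequential theory in which it is itself interpretable.

### 3.1 Reducing the dimension

**Lemma 3.1.** *Let $M$ be any structure, and let $N\models\mathsf S^1_2$ be interpreted in $M$. Then some definable cut of $N$ is the image of a definable partial function on $M$.*

*Proof.* Call a definable $X\subseteq N$

- *long* if a definable partial function maps $X$ onto a cut;
- *listed* if it is the range of a strictly increasing sequence coded in $N$;
- *tidy* if, for every $j$, the set $\{x\in X:x\ge j\}$ is empty or has a least element.

We make two observations.

(a) *A tidy set $X$ is long or listed.* Consider the coded increasing sequences whose range is an initial segment of $X$. Of any two, one is a prefix of the other, by induction in $N$. So the position of an element in such a sequence is well defined. If $X$ is not listed, tidiness lets us extend each such sequence by one entry. The positions then form a cut.

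(b) *Given a definable family $(X_u)$ and a definable cut $I$, there is a definable cut $J\subseteq I$ such that every $X_u\cap J$ is tidy.* Take
$$J=\{k\in I:\text{for all }u,j,\ X_u\cap[j,k]\text{ is empty or has a least element}\}.$$

Let $n\ge1$ be least such that some definable cut $I$ is the image of a definable partial function $c$ on $M^n$. Suppose $n>1$. Then no definable image of a subset of $M^{n-1}$, or of $M$, is long.

For $u\in M$, let $X_u$ be the range of $c(u,\cdot)$. By (b), we may shrink $I$ and restrict $c$ so that every $X_u$ is tidy. By (a), $X_u$ is listed, by a sequence of length $z(u)$, say. The interval $[0,z(u))$ is a definable image of $X_u$, so it contains no definable cut. Hence every nonempty definable subset of $[0,z(u)]$ has a least element: otherwise its strict lower bounds would form such a cut.

It follows that $\{z(u):u\in M\}$ is tidy. It is not long, so it is listed and has a maximum $d$.

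For $i<d$, let $Y_i$ be the set of elements that occur in position $i$ in some $X_u$. Each $Y_i$ is a definable image of a subset of $M$, and $I=\bigcup_{i<d}Y_i$. By (b) and (a), there is a definable cut $J\subseteq I$ such that each $Y_i\cap J$ is listed, and hence bounded in $J$.

The least element principle holds in $[0,d]$. So there is a least $k\le d$ for which $\bigcup_{i<k}(Y_i\cap J)$ is cofinal in $J$. Then $k>0$, and this union is the union of two sets bounded in $J$. This is a contradiction. ∎

**Corollary 3.2.** *Let $U=\mathsf S^1_2+C$ be as in (F3). A structure that interprets a model of $U$ also interprets one in dimension one.*

*Proof.* Shorten the cut of Lemma 3.1 by (F1). The sentence $C$ remains true in it. Pull its equality and operations back to $M$. ∎

### 3.2 Obtaining sequences

Fix a finitely axiomatized $T$ without finite models. Let $P$ be the following finite part of $\mathrm{PC}_2(T)$. It consists of $T$ and extensionality, together with the statements that the binary relations

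- include the identity and all singletons $\{(a,b)\}$, and
- are closed under Boolean operations, converse and composition.

Write $(A,\mathcal R)$ for a model of $P$, where $\mathcal R$ is its family of binary relations. A *class* is a subset of $A$ whose identity relation lies in $\mathcal R$. The closure properties provide domains, images, restrictions and Cartesian products of classes.

Suppose $(A,\mathcal R)$ is interpreted in $M$. Call it *inductive* if every $M$-definable family of classes that contains $\varnothing$ and is closed under $X\mapsto X\cup\{a\}$ contains all classes.

Let $V_T$ be $\mathsf{AS}$ together with $T$ relativized to a new unary predicate. It is finitely axiomatized and sequential, and it interprets $T$.

**Lemma 3.3.** *If $M$ interprets a model of $P$ that is not inductive, then $M$ interprets a model of $V_T$.*

*Proof.* We begin with a shortening argument of the kind used in [7, 9]. Take a family witnessing that $(A,\mathcal R)$ is not inductive. Let $\mathcal S_0$ consist of the classes all of whose subclasses lie in this family. Then $\mathcal S_0$ contains $\varnothing$, omits $A$, and is closed under subclasses and under adding a point. Put
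$$\mathcal S_1=\{X:X\cup Y\in\mathcal S_0\text{ for all }Y\in\mathcal S_0\}.$$
This family contains all singletons, omits $A$, and is closed under subclasses and binary unions.

Call $X\in\mathcal S_1$ *small* if, for every $Y\in\mathcal S_1$, some bijection in $\mathcal R$ maps $X$ onto a member of $\mathcal S_1$ disjoint from $Y$. Singletons are small because $A\notin\mathcal S_1$. Subclasses of small classes are small, by restriction. The copies just mentioned are small, by composition. The union of small $X,X'$ is small: first copy $X$ away from $Y$, then copy $X'\setminus X$ away from $Y$ and the first copy.

A *diagram* consists of two members of $\mathcal R$:

- a partial order on a small class, with a greatest element called the root;
- a partial function from that class to $A$, called the labelling.

Identify two diagrams if a bijection in $\mathcal R$ between them preserves order and labels. The *members* of a diagram are the subdiagrams $\{u:u\le v\}$, where $v$ is covered by the root. These notions are definable, and membership up to isomorphism respects the identification.

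A one-point diagram has no members. Given diagrams $x,y$, take a copy of $y$ disjoint from $x$ and place it directly below the root of $x$. The members of the result are those of $x$, together with $y$. So $\mathsf{AS}$ holds. The labelled one-point diagrams form a definable copy of $A$, to which we transfer its $T$-structure. ∎

**Lemma 3.4.** *Suppose every model of $T$ interprets a model of $P$. Then every $M\models T$ interprets a model of $P$ that is not inductive.*

*Proof.* Suppose all models of $P$ interpreted in $M$ are inductive. Throughout, "definable" refers to $M$, and $X\preceq Y$ means that there is a definable injection $X\to Y$. We establish three facts about any such model $(A,\mathcal R)$.

(i) *Every definable binary relation on $A$ lies in $\mathcal R$. Moreover, $A$ has a definable linear order in which every nonempty definable set has a least and a greatest element.*

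For definable $Z\subseteq A$, induction on the class $X$ shows that $Z\cap X$ is a class. So $Z$ is a class. For definable $E\subseteq A^2$, induction now gives $E\cap(X\times A)\in\mathcal R$, and hence $E\in\mathcal R$. A third induction gives a linear order in $\mathcal R$ on each class, and so on $A$. A fourth gives least and greatest elements of nonempty classes.

The lexicographic order on $A^j$ has the same property. By choosing least representatives, we regard any set interpreted in $A$ as a definable subset of a power of $A$.

(ii) *Let $D$ be a nonempty definable initial segment of $A$, and let $Z\subseteq A^j$ be definable. Either $D\preceq Z$, or $Z$ is in definable bijection with a proper initial segment of $D$.*

A definable partial function $A\to A^j$ is a $j$-tuple from $\mathcal R$. So "$[0,d]\preceq Z$" is a definable condition on $d$. If it fails somewhere in $D$, take the least failure $d$. There is a definable injection $[0,d)\to Z$. It must be onto, since otherwise it would extend to $d$.

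(iii) *There is no $n$ with $\mathcal R\preceq A^n$.*

Suppose there is. We claim that, for each $k$, a single definable family indexed by a power of $A$ contains all definable $k$-ary relations on $A$. For $k\le2$ this follows from (i). Suppose it holds for $k$ with index set $A^m$, and let $E\subseteq A^{k+1}$ be definable. Send each $a$ to the least index of the section $E_a$. This is a definable function $A\to A^m$, hence an $m$-tuple from $\mathcal R$, hence coded by an element of $A^{mn}$. The claim follows.

We can therefore quantify over definable partial functions on $A^{n+1}$. There is no $w\in A^{n+1}$ with $[0,w]\preceq[0,w)$. Indeed, take the least such $w$, an injection $f$, and the predecessor $v$ of $w$. Restrict $f$ to $[0,v]$ and replace the value $v$, if it occurs, by $f(w)$. This gives $[0,v]\preceq[0,v)$.

Since $T$ has no finite models, we can fix distinct $a_0,\dots,a_n\in A$. The map
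$$(x_0,\dots,x_n)\mapsto\{(a_i,x_i):i\le n\}$$
shows $A^{n+1}\preceq\mathcal R\preceq A^n$. As $A^n$ is in definable bijection with a proper initial segment of $A^{n+1}$, this contradicts the previous paragraph. So (iii) holds.

Now take $(A,\mathcal R)\models P$ interpreted in $M$, and $(A',\mathcal R')\models P$ interpreted in the $T$-model $A$. Then $\mathcal R'\preceq A^n$ for some $n$. Let $k$ bound the arities in the signature of $T$. If $A\preceq(A')^k$, then $\mathcal R'\preceq(A')^{kn}$, contrary to (iii). So $(A')^k\preceq A$ by (ii).

All definable relations on $A'$ of arity at most $k$ are thus uniformly coded by classes of $A$. Since $T$ is finitely axiomatized, the set
$$\{d\in A':[0,d]\text{ is the domain of a definable model of }T\}$$
is definable. It contains $\max A'$. Let $d$ be its least element, and put $D=[0,d]$.

The model on $D$ interprets some $(A'',\mathcal R'')\models P$. We regard $A''$ and $\mathcal R''$ as definable subsets of some $D^m$. By minimality of $d$ and (ii), $D\preceq A''$. Hence $\mathcal R''\preceq(A'')^m$, contrary to (iii). ∎

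### 3.3 Conclusion

*Proof of Theorem 1.* Suppose $T$ locally interprets $\mathrm{PC}_2(T)$. By (F3), choose $U=\mathsf S^1_2+C$ mutually interpretable with $V_T$. Then $U$ interprets $T$. By Lemmas 3.3 and 3.4 and Corollary 3.2, every model of $T$ one-dimensionally interprets a model of $U$. In particular, $U$ is consistent.

Every model of $\mathrm{PC}_1(T)$ therefore interprets a model of $\mathrm{PC}_1(U)$. Its classes are the subclasses of the one-dimensional domain that respect the interpreted equality. Since $\mathrm{PC}_1(U)$ is finitely axiomatizable, compactness shows that a finite part of $\mathrm{PC}_1(T)$ interprets it.

By assumption $T$ interprets that finite part. So $U$ interprets $\mathrm{PC}_1(U)$, contrary to (F4). ∎

## 4. Proof of Theorem 2

A model of our theory will consist of two initial segments of arithmetic that disagree about the outcome of a search. A relation matches their first few elements. The matching can always be lengthened by one, because it cannot reach the point of disagreement. The axioms demand less room in each segment when the matching is longer. Lengthening it therefore frees enough room to code all classes.

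### 4.1 Two incompatible arithmetics

Put $\mathrm{tow}(0)=1$ and $\mathrm{tow}(x+1)=2^{\mathrm{tow}(x)}$. Let $L$ consist of $<$ and relation symbols for the graphs of $+$, $\times$, $2^x$ and $\mathrm{tow}$. We regard $\mathsf{EA}$ as an $L$-theory through the usual bounded definitions.

An $L$-formula is *bounded* if each quantifier is bounded by a variable. A *$\Pi$-sentence* is the universal closure of a bounded formula. Such sentences pass to initial segments.

Given totality of $2^x$, each axiom of $\mathsf{EA}$ can be rewritten as a $\Pi$-sentence, using an extra variable assumed large enough to bound all terms involved. So $\mathsf{EA}$ is axiomatized by its $\Pi$-consequences and the totality of $2^x$. By (F5) and compactness, one $\Pi$-consequence $B$ suffices.

We may enlarge $B$ by finitely many $\Pi$-consequences of $\mathsf{EA}$. We therefore assume that it also says:

- $<$ is a discrete linear order with least element $0$;
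- the four relations are graphs of monotone partial functions with downward closed domains;
- these graphs satisfy their recursion clauses, and $x<\mathrm{tow}(x)$ where defined.

Let $D\models B$, and let $I$ be a cut of $D$ on which $\mathrm{tow}$ is defined. Then
$$K(I)=\{x:x\le\mathrm{tow}(k)\text{ for some }k\in I\}$$
is closed under $2^x$, so $K(I)\models\mathsf{EA}$. Taking $I$ to be the cut generated by $h,h+1,h+2,\dots$ gives:

$(\ast)$ *If $t$ is nonstandard and $\mathrm{tow}(h+t)$ is defined in $D$, then $\mathrm{tow}(h)$ lies in an initial segment of $D$ satisfying $\mathsf{EA}$.*

We now use Rosser's device on sentences asserting the existence of a witness in a possibly finite arithmetic; compare the theories $[\sigma]$ in [6]. By simultaneous diagonalization, choose bounded formulas $\rho_0,\rho_1$ in $<,+,\times$ as follows. Write
$$\begin{aligned}
\theta_0(t)&:\quad t\text{ is least with }\rho_0(t)\vee\rho_1(t),\text{ and }\rho_0(t),\\
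\theta_1(t)&:\quad t\text{ is least with }\rho_0(t)\vee\rho_1(t),\text{ and }\neg\rho_0(t),\\
\Phi_i&:\quad B\wedge\exists t\,\bigl(\theta_i(t)\wedge\mathrm{tow}(t^2+2t)\text{ is defined}\bigr).
\end{aligned}$$
The formula $\rho_i(x)$ says that $x$ bounds a refutation of $\Phi_i$ and all numbers needed to verify it. Thus, for a standard $c$, $\mathsf{EA}$ proves:

- if $\rho_i(x)$, then $\Phi_i$ is refutable;
- if $p$ refutes $\Phi_i$, then $\rho_i(x)$ for some $x\le\exp_c(p)$.

No model of $B$ has witnesses for both $\theta_0$ and $\theta_1$.

**Lemma 4.1.** *Neither $\theta_i$ has a witness in $\mathbb N$. Every model of $\mathsf{EA}$ one-dimensionally interprets a model of $\Phi_0$ and a model of $\Phi_1$.*

*Proof.* Reason in $\mathsf{EA}$. Suppose $\theta_j(t)$ holds and $a=\mathrm{tow}(t^2+2t)$ exists. Then $\Phi_j$ is refutable, yet it is true in the finite structure $[0,a]$. This is impossible, since $\mathsf{EA}$ proves soundness of first-order logic for finite structures. So $\theta_j(t)$ implies that $\mathrm{tow}(t^2+2t)$ is undefined. In $\mathbb N$, this gives the first claim.

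In any model of $\mathsf{EA}$, the domain of $\mathrm{tow}$ is a definable cut. By (F1), there is a definable cut $J\models\mathsf S^1_2$ such that $\mathrm{tow}(\exp_{c+2}(p))$ exists for all $p\in J$.

If $p\in J$ refuted either $\Phi_i$, bounded induction would give $j$ and $t\le\exp_c(p)$ with $\theta_j(t)$. Since $t^2+2t\le\exp_2(t)$, this contradicts the first paragraph. So $J\models\mathrm{Con}(\Phi_0)\wedge\mathrm{Con}(\Phi_1)$. Apply (F2). ∎

### 4.2 The theory

The theory $T$ has two disjoint sorts $D_0,D_1$, each with its own copy of $L$, and a relation $F\subseteq D_0\times D_1$. Its axioms say, for $i=0,1$:

1. $D_i\models B$, and $D_i$ has an element $t_i$, necessarily unique, with $\theta_i(t_i)$.
2. $F$ is an order isomorphism from $[0,e_0)$ onto $[0,e_1)$, where $e_i<t_i$.
3. With $h_i=t_i(t_i-e_i)$, the value $\mathrm{tow}(h_i+t_i)$ is defined in $D_i$.

Let $M\models T$. Bounded formulas are absolute for standard elements, so $t_i$ is nonstandard by Lemma 4.1. Thus $T$ has no finite models.

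By $(\ast)$, fix an initial segment $K_i\models\mathsf{EA}$ of $D_i$ containing $\mathrm{tow}(h_i)$. It need not be definable. We have $t_i\le h_i<\mathrm{tow}(h_i)$. Numbers in $K_i$ code sets by their binary digits, and the digit relation is given by a bounded formula.

Call $M$ *regular* if neither $[0,t_0]$ nor $[0,t_1]$ contains an $M$-definable cut. In a regular model, induction for all $M$-formulas holds on these intervals. Hence every definable $X\subseteq[0,t_i)$ has a code below $2^{t_i}$, by induction on $k$ applied to $X\cap[0,k)$.

### 4.3 Regular models

In this subsection $M$ is regular. A *link* is a definable order isomorphism
$$G:[0,a_0)\to[0,a_1),\qquad a_i\in K_i.$$

**Lemma 4.2.** *Every link satisfies $a_i\le t_i$ for $i=0,1$. For every link $G$ there is a link $G^+:[0,2^{a_0})\to[0,2^{a_1})$ sending the code of $X$ to the code of $G[X]$.*

*Proof.* Suppose $t_0<a_0$. By induction on $y\le t_0$ and the recursion clauses, for all $x,z\le t_0$,
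$$x+y=z\iff G(x)+G(y)=G(z).$$
A second induction gives the same for multiplication. So $G$ is an isomorphism of $[0,t_0]$ onto $[0,G(t_0)]$ for $<,+,\times$. Then $\theta_0(G(t_0))$ holds in $D_1$, which is incompatible with $\theta_1(t_1)$. The case $t_1<a_1$ is symmetric.

All definable subsets of $[0,a_i)$ are therefore coded, so $G^+$ is a definable bijection. It preserves order, because codes are compared at their highest differing digit. ∎

Two links can also be concatenated, giving a link whose lengths are the sums of theirs. Concatenating $F$ with the link of length two yields
$$e_i+1<t_i.\tag{1}$$

Put $b_i=2^{\mathrm{tow}(h_i)+1}\in K_i$. Let $M^-$ be the substructure of $M$ on $[0,b_0]\sqcup[0,b_1]$. The next lemma is a Feferman–Vaught argument [3] in which the two sorts communicate through links.

**Lemma 4.3.** *Every subset of $[0,b_i]$ definable with parameters in $M^-$ is coded in $K_i$.*

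*Proof.* Call a relation on $[0,b_i]$ *one-sided* if it is definable with parameters in the $L$-structure $[0,b_i]$ alone. One-sided sets are coded in $K_i$, since $\mathsf{EA}$ proves that bounded sets defined by bounded formulas have codes.

Let $\bar x$ range over the first sort and $\bar y$ over the second. We claim that every relation definable in $M^-$ has the form
$$\exists u<a_0\ \bigl(\alpha(\bar x,u)\wedge\beta(\bar y,G(u))\bigr),\tag{2}$$
where $G:[0,a_0)\to[0,a_1)$ is a link and $\alpha,\beta$ are one-sided. All links lie within $M^-$, by Lemma 4.2. We use induction on formulas.

- An atomic formula about one sort uses the link of length one. The formula $F(x,y)$ uses $G=F$.
- An existential quantifier is absorbed into $\alpha$ or $\beta$, according to its sort.
- For a disjunction, concatenate the two links and define $\alpha,\beta$ by cases on the two parts.
- For a negation, let $\alpha^+(\bar x,w)$ say that $w$ codes $\{u<a_0:\alpha(\bar x,u)\}$. Let $\beta^+(\bar y,w')$ say that no member $v$ of the set coded by $w'$ satisfies $\beta(\bar y,v)$. Both are one-sided, and the negation of (2) is equivalent to
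$$\exists w<2^{a_0}\ \bigl(\alpha^+(\bar x,w)\wedge\beta^+(\bar y,G^+(w))\bigr).$$

This proves the claim.

Now fix $\bar y$ in (2). The set $\{u<a_0:\beta(\bar y,G(u))\}$ has a code below $2^{a_0}\le t_0$, by regularity. With this code as a parameter, (2) is a one-sided condition on $\bar x$. This proves the lemma for $i=0$, and the other case is symmetric. ∎

**Lemma 4.4.** *Every regular $M\models T$ two-dimensionally interprets a model of $\mathrm{MC}(T)$.*

*Proof.* Put
$$D_i'=[0,\mathrm{tow}(h_i)],\qquad F'=F\cup\{(e_0,e_1)\}.$$
This structure satisfies $T$. Axiom 1 passes to initial segments containing $t_i$. Axiom 2 holds with $e_i'=e_i+1$, by (1). For Axiom 3, the new height satisfies
$$h_i'+t_i=t_i(t_i-e_i-1)+t_i=h_i,$$
and $\mathrm{tow}(h_i)$ belongs to $D_i'$.

Represent an object $x\in D_0'\sqcup D_1'$ by $(x,x)$. Represent a class by a pair $(w_0,w_1)\in D_0\times D_1$ with $w_i<b_i$, where $w_i$ codes its intersection with $D_i'$. Extensionality holds.

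The resulting structure, including its classes, is interpreted in $M^-$. So any set of objects definable in it, even with class quantifiers, is definable in $M^-$. By Lemma 4.3 it is a class. ∎

### 4.4 All models

*Proof of Theorem 2.* We first show that every model of $\mathsf{EA}$ one-dimensionally interprets a regular model of $T$.

Lemma 4.1 gives models of $\Phi_0$ and $\Phi_1$, with nonstandard witnesses $t_0$ and $t_1$. Truncate them to $[0,\mathrm{tow}(t_i^2+t_i)]$. By $(\ast)$, each truncation is a bounded part of a model of $\mathsf{EA}$. It therefore satisfies induction for all its own formulas.

Take their disjoint union with $F=\varnothing$. This is a model of $T$ with $e_0=e_1=0$. In a disjoint union, every definable subset of one summand is definable in that summand alone [3]. So the model is regular. The interpretation can be made one-dimensional by pairing in $\mathsf{EA}$.

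Applied to $\mathbb N$, this shows that $T$ is consistent.

Now let $M\models T$ be arbitrary. If $M$ is regular, apply Lemma 4.4. Otherwise there is a definable cut $I\subseteq[0,t_i]$ for some $i$. By Axiom 3, $\mathrm{tow}$ is defined on $I$. So $K(I)$ is a *definable* model of $\mathsf{EA}$. It one-dimensionally interprets a regular model of $T$, to which we apply Lemma 4.4. The composite has dimension two. ∎

**Remark 4.5.** Let $T^+$ be $T$ with the induction schemes on $[0,t_0]$ and $[0,t_1]$. Its models are regular. The interpretation of Lemma 4.4 is the same in all of them and needs no parameters. Its classes satisfy induction, since they are coded. So $T^+$ uniformly interprets $\mathrm{MC}^{\mathrm{sch}}(T^+)$.

*Proof of Corollary 4.* Theorem 2 covers $k=1$, $d\ge2$, and Theorem 1 covers $k\ge2$. Suppose $k=d=1$. One-dimensional interpretations lift to classes, as in §3.3. By iteration, every model of $T$ interprets a model of $\mathrm{PC}_1(\mathrm{PC}_1(\mathrm{PC}_1(T)))$. This theory interprets $\mathrm{PC}_2(T)$ by classes of Kuratowski pairs [7], contradicting Theorem 1. ∎

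## 5. Proof of Theorem 3

We construct a scheme that yields its $k$-th consequence only when given a set whose definition needs many variables. Finitely many instances of comprehension, however often they are iterated, will supply such sets only for boundedly many $k$. The combinatorial device is the parity construction of Cai, Fürer and Immerman [1].

### 5.1 The theory

Let $H_k$ be the complete graph on $\{0,\dots,k\}$, with one extra edge $\star$ incident only to the vertex $0$. Let $\pi(k)$ be the arithmetical formula saying that the first $k$ axioms of $\mathsf Z_2$ are consistent.

The theory $S$ has three sorts: numbers, *edge states* and *vertex states*. Its relations are those of arithmetic, relations assigning numerical addresses to states, and a selection relation between vertex states and edge states. The axioms are as follows, with $p,k$ ranging over numbers.

1. The numbers satisfy Robinson's arithmetic and the induction scheme for the whole language.
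2. Each edge state has a unique address $(p,k,e)$, where $e$ is an edge of $H_k$. Each such address has exactly two edge states.
3. Each vertex state has a unique address $(p,k,v)$, where $v\le k$. Each such address has at least one vertex state.
4. A vertex state $y$ at $(p,k,v)$ selects exactly one edge state $y(e)$ at $(p,k,e)$ for each edge $e$ incident to $v$.
5. If $y,y'$ have the same address, then $\{e:y(e)\ne y'(e)\}$ is coded by a number and has even size.
6. For each formula $\varphi(x)$, with parameters allowed:
$$\forall k\,\bigl[\forall p\,(\text{exactly one edge state at }(p,k,\star)\text{ satisfies }\varphi)\to\pi(k)\bigr].$$

The *standard model* has numbers $\mathbb N$. Its edge states are the tuples $(p,k,e,i)$ with $i\in\mathbb F_2$. Its vertex states are the tuples $(p,k,v,f)$, where $f$ maps the edges at $v$ to $\mathbb F_2$ and has sum zero. Such a state selects $(p,k,e,f(e))$. Axiom 6 holds because every $\pi(k)$ is true. So $S$ is consistent.

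**Lemma 5.1.** *For every standard $k$, $S\vdash\pi(\bar k)$.*

*Proof.* Work in $S$ and fix $p$. Choose vertex states $y_v$ at $(p,k,v)$ for $v\le k$. Count the edges $e=\{v,w\}$ with $y_v(e)\ne y_w(e)$. If their number is even, let $s_p=y_0(\star)$. Otherwise let $s_p$ be the other state at $(p,k,\star)$.

Replacing one $y_v$ changes an even number of its selections. If its selection at $\star$ changes, then the parity of the count changes too. Otherwise the parity is unchanged. So $s_p$ does not depend on the choices.

Since $k$ is standard, a first-order formula quantifying over $p,y_0,\dots,y_k$ defines the set of all $s_p$. Apply Axiom 6 to this formula. ∎

### 5.2 Finite parts of the predicative extension

**Lemma 5.2.** *Every finite part of $\mathrm{PC}^{\mathrm{sch}}_r(S)$ is interpretable in $\mathsf Z_2$.*

*Proof.* Instances of the two schemes follow from their universal forms by comprehension. So it suffices to interpret the non-schematic axioms, extensionality, the two universal forms, and comprehension for finitely many formulas $\varphi(\bar x)$. Choose a standard $\ell$ exceeding the length of $\bar x$ plus the quantifier depth of $\varphi$, for each of these formulas.

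Work in $\mathsf Z_2$. For the objects, use the standard model.

An *$m$-twist* is a finite set $g$ of edge addresses $(p,k,e)$ with $p\ge m$ and $k\ge\ell$. It acts partially on objects as follows.

- It fixes numbers.
- It exchanges the two edge states at each address in $g$, and fixes the other edge states.
- At a vertex state $(p,k,v,f)$, it flips $f(e)$ for each edge $e$ at $v$ with $(p,k,e)\in g$, provided that the number of these edges is even. Otherwise it is undefined there.

Each twist is a partial involution preserving equality and the basic relations.

Call a relation $R$ *$m$-invariant* if $R(\bar a)\leftrightarrow R(g\bar a)$ whenever $g$ is an $m$-twist defined on $\bar a$. This property persists when $m$ increases. For the relation sorts, use all relations that are $m$-invariant for some $m$, with extensional equality. This is an arithmetical condition on sets.

*Extension property.* Suppose an $m$-twist $g$ is defined on a tuple $\bar a$ of length less than $\ell$, and let $b$ be any object. Then some $m$-twist $g'$ is defined on $\bar a,b$ and agrees with $g$ on $\bar a$.

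To see this, we may assume that $g$ is undefined at $b$. Then $b$ is a vertex state at some $(p,k,v)$ with $p\ge m$ and $k\ge\ell$. No entry of $\bar a$ is a vertex state at that address. There are $k\ge\ell$ vertices $w\ne v$. So we can choose $w$ such that no entry of $\bar a$ is a vertex state at $(p,k,w)$ or an edge state at $(p,k,\{v,w\})$. The symmetric difference
$$g'=g\mathbin{\triangle}\{(p,k,\{v,w\})\}$$
is as required.

*Comprehension.* Fix parameters for one of the chosen formulas. Take $m$ so large that all its relation parameters are $m$-invariant and all $m$-twists fix its object parameters. We show that
$$\psi(\bar a)\leftrightarrow\psi(g\bar a)$$
whenever $\psi$ is a predicative formula with these parameters, the $m$-twist $g$ is defined on $\bar a$, and the length of $\bar a$ plus the quantifier depth of $\psi$ is at most $\ell$.

The proof is by external induction on $\psi$. Atomic and Boolean cases are immediate. For an existential quantifier, a witness $b$ for $\bar a$ gives a witness $g'b$ for $g\bar a$, by the extension property. The converse follows since $g$ is an involution. So the chosen formula defines an $m$-invariant relation, which exists by arithmetical comprehension.

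*The universal forms of the schemes.* Induction holds for all our classes, since it holds for all sets in $\mathsf Z_2$. For Axiom 6, let $X$ be an $m$-invariant class.

If $k\ge\ell$, the twist $\{(m,k,\star)\}$ exchanges the two states at $(m,k,\star)$. So $X$ contains both or neither, and the antecedent fails. If $k<\ell$, the conclusion $\pi(k)$ is provable in $\mathsf Z_2$ by (F7). ∎

*Proof of Theorem 3.* Let $V=\mathrm{PC}^{\mathrm{sch}}_r(S)$, and let $V_0\subseteq V$ be finite. By Lemma 5.2, $V_0$ is interpretable in the first $k$ axioms of $\mathsf Z_2$ for some $k$. Hence
$$\mathsf{PA}\vdash\pi(\bar k)\to\mathrm{Con}(V_0).$$
By (F6), the theory $\mathsf{PA}+\{\pi(\bar k):k\in\mathbb N\}$ interprets $V$ uniformly, in dimension one and without parameters. By Axiom 1 and Lemma 5.1, $S$ proves this theory on its number sort. ∎
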